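\documentclass[12pt,a4paper,reqno]{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\BH}{\mathbb B(\mathcal H)}
\newcommand{\id}{{\rm id}}

\title{On a Short Proof of a Free Projection Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Projections of semialgebraic sets are semialgebraic, but little of this fact survives in non-commutative real algebraic geometry. A positive result is due to Drescher, Netzer and Thom: operator variables that occur linearly and separated from the others can be eliminated, provided their coefficients span an indefinite space. The original proof goes through operator systems and Arveson's extension theorem. We give a one-page proof, valid on every Hilbert space, which obtains the eliminated operators as Lagrange multipliers from the Hahn--Banach theorem for real vector spaces. We then deduce the companion theorem for strict inequalities, and determine exactly how far the assumption on the coefficients can be weakened.
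\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Preliminaries}

By the {\it projection theorem} of Tarski and Seidenberg, an existential quantifier in front of a system of real polynomial inequalities can always be removed (see \cite{bcr}). If the quantified variables occur linearly and with constant coefficients, convexity alone does the job. Indeed, by Farkas' lemma such a system of non-strict inequalities is solvable if and only if each nonnegative combination of the inequalities in which these variables cancel is true.

In {\it free} real algebraic geometry the variables stand for self-adjoint matrices or operators, and there are serious obstructions to a general projection theorem, see \cite{hm} and \cite[Section 2]{dnt}. The linear case does carry over. This is the main result of Drescher, Netzer and Thom \cite{dnt}, in which sums of matrix compressions take the place of nonnegative combinations. The purpose of this note is to prove their theorem in the way one proves a multiplier rule in convex optimization.

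We keep the notation of \cite{dnt}. A subscript $h$ marks the self-adjoint elements of a space, and $M^t,\overline M,M^*$ are the transpose, the conjugate and the adjoint of a matrix $M$. Hilbert spaces are complex and nonzero, of arbitrary dimension, with inner products linear in the first argument. For a bounded self-adjoint operator, $X\geqslant 0$ means positive semidefinite, and $X>0$ means $X\geqslant\delta\cdot\id$ for some $\delta>0$.

A Hermitian {\it free matrix polynomial} $p\in\M_d(\C\langle x_1,\ldots,x_n\rangle)_h$ is a finite sum $\sum_\omega P_\omega\otimes\omega$ over words $\omega$ in self-adjoint non-commuting variables, with $P_\omega\in\M_d(\C)$ and $P_{\omega^*}=P_\omega^*$. Its value at $T_1,\ldots,T_n\in\BH_h$ is the self-adjoint operator
$$P=p(T_1,\ldots,T_n)=\sum_\omega P_\omega\otimes\omega(T_1,\ldots,T_n)$$
on $\C^d\otimes\cH$. For $W\in\M_{d,r}(\C)$ and an operator $X$ on $\C^d\otimes\cH$ we write
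$$X_W:=(W\otimes\id_\cH)^*\,X\,(W\otimes\id_\cH).$$
Thus $P_W$ is the value $p_W(T_1,\ldots,T_n)$ of the polynomial $p_W:=\sum_\omega W^*P_\omega W\otimes\omega$.

Section \ref{earlier} describes the known proof and the origin of the ideas used here. Section \ref{main} contains the theorem and its new proof, and depends on nothing that follows. In Section \ref{arb} we allow arbitrary coefficients. There we recover the second projection theorem of \cite{dnt}, and answer a question raised in \cite[Remark 3.6]{dnt}.

\section{Earlier Proofs and Related Work}\label{earlier}

The only proof of Theorem \ref{el} in full generality that we know of is the original one in \cite{dnt}. It first shows, by two lemmas on cones, that some positive definite matrix is orthogonal to the coefficients $B_i$ of the quantified variables. This allows one to make the $B_i$ traceless, then orthonormal and orthogonal to the coefficients of $p$. The orthogonal complement of the $B_i^t$ is now an operator system, on which $P$ defines a map that is checked to be $r$-positive for all finite $r\leq\dim\cH$. Arveson's theorem \cite{arv} provides a completely positive extension, and the solution is read off from its Choi matrix. The analytic work sits inside Arveson's theorem. Its usual proof \cite[Chapters 6 and 7]{pau} translates maps into functionals for each finite-dimensional subspace of $\cH$, extends these by Krein's theorem, and passes to a limit by weak$^*$ compactness.

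The proof below needs none of the normalizations, no completely positive maps, and no limit of finite-dimensional solutions. It extends nothing to an operator system or algebra, and instead solves for the unknown operators directly. A single observation about vectors in $\C^d$ shows both that multipliers exist and that they are bounded operators.

The ingredients are classical. Taking a linear functional below a value function is the standard way to produce Lagrange multipliers \cite[Chapter 8]{lue}, and is also how one proves the extension theorem of M.~Riesz. For finite-dimensional $\cH$ the theorem is in essence semidefinite programming duality under Slater's condition. In that setting Heinosaari, Jivulescu, Reeb and Wolf \cite{hjrw} treat completely positive extensions by Hahn--Banach and duality arguments, and the closedness of the relevant cone also follows from Kavruk's result on null subspaces \cite[Section 2]{kav}. In infinite dimension, the idea of constructing sesquilinear forms rather than operators comes from the versions of Arveson's theorem by Powers \cite{pow} and Schm\"udgen \cite[Chapter 11]{sch}; see also \cite{cz}. These are the closest arguments known to us. We do not use any of their results.

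\section{Free Elimination by Multipliers}\label{main}

\begin{defi}
A real subspace of $\M_d(\C)_h$ is {\it indefinite} if $0$ is its only positive semidefinite element.
\end{defi}

Here is the projection theorem \cite[Theorem 3.2]{dnt}. Sums over $j$ are always finite.

\begin{thm}\label{el}
Assume that the real span of $B_1,\ldots,B_m\in\M_d(\C)_h$ is indefinite. Let $\cH$ be a Hilbert space and $P=p(T_1,\ldots,T_n)$, where $p\in\M_d(\C\langle x_1,\ldots,x_n\rangle)_h$ and $T_1,\ldots,T_n\in\BH_h$. Then these two conditions are equivalent:
\begin{itemize}
\item[(i)] $P+\sum_i B_i\otimes S_i\geqslant 0$ for some $S_1,\ldots,S_m\in\BH_h$.
\item[(ii)] $\sum_j P_{W_j}\geqslant 0$ whenever $r\in\mathbb N$, $r\leq\dim\cH$, and $W_j\in\M_{d,r}(\C)$ satisfy $\sum_j W_j^*B_iW_j=0$ for $i=1,\ldots,m$.
\end{itemize}
\end{thm}

The polynomial plays no role in the proof, so from now on $P$ may be any bounded self-adjoint operator on $\C^d\otimes\cH$. We use three textbook facts. Firstly, a convex cone in $\R^m$ is either all of $\R^m$ or lies in a closed half-space through the origin. Secondly, every sublinear function $\mu\colon E\to\R$ on a real vector space dominates a linear functional (Hahn--Banach). Thirdly, a Hermitian form $s$ on a dense subspace of $\cH$ with $|s(h,h)|\leq c\|h\|^2$ is given by a bounded self-adjoint operator.

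\begin{proof}[Proof of Theorem \ref{el}]
For (i)$\Rightarrow$(ii) apply $X\mapsto\sum_jX_{W_j}$ to the inequality in (i). This map preserves positivity and sends each $B_i\otimes S_i$ to $0$.

Now assume (ii). Both conditions depend only on the span of the $B_i$, so we may take the $B_i$ linearly independent. Fix an orthonormal basis $(e_a)_{a\in A}$ of $\cH$, and view the elements of its linear span $\cH_0$ as finitely supported column vectors. Let $\cF$ be the real vector space of Hermitian $A\times A$ matrices with finitely many nonzero entries. To a $d\times A$ matrix $W$ with columns $w_a$, almost all zero, we attach the vector $\widehat W:=\sum_a w_a\otimes e_a$. These vectors are dense in $\C^d\otimes\cH$. If $S\in\BH$ has the matrix entries $S_{ab}=\langle Se_b,e_a\rangle$, then
\begin{equation}\label{pair}
\langle (B_i\otimes S)\widehat W,\widehat W\rangle=\sum_{a,b}(W^*B_iW)_{ab}\,S_{ab}.
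\end{equation}
Let $C\subseteq\cF^m\times\R$ be the convex cone of all finite sums of points
$$\bigl(W^*B_1W,\ldots,W^*B_mW,\ \langle P\widehat W,\widehat W\rangle\bigr).$$

\smallskip
{\it Step 1: If $(0,\tau)\in C$, then $\tau\geq 0$.}
The matrices $W_j$ that yield this point have all their nonzero columns among finitely many indices $a_1,\ldots,a_r$, and $r\leq\dim\cH$. After deleting the other columns they are matrices as in (ii). Put $\xi=\sum_k u_k\otimes e_{a_k}$, where $u_1,\ldots,u_r$ is the standard basis of $\C^r$. Then $\widehat W_j=(W_j\otimes\id_\cH)\xi$, so $\tau=\langle\sum_jP_{W_j}\xi,\xi\rangle\geq 0$.

\smallskip
{\it Step 2: There is a constant $c$ such that for each $i$, each sign and each $h\in\cH_0$, the cone $C$ contains a point
$$(0,\ldots,0,\pm\overline hh^t,0,\ldots,0,\ \tau)\quad\mbox{with}\quad\tau\leq c\|h\|^2,$$
where $\pm\overline hh^t$ is in position $i$.}
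The vectors $(v^*B_1v,\ldots,v^*B_mv)$ with $v\in\C^d$ generate $\R^m$ as a convex cone. Otherwise they would lie in a half-space, that is, $\sum_k s_kB_k\geqslant 0$ for some $0\neq s\in\R^m$, and this contradicts indefiniteness. So for each $i$ and each sign we can fix finitely many $v_j\in\C^d$ with $\sum_jv_j^*B_kv_j=\pm\delta_{ik}$ for all $k$. The matrices $W_j=v_jh^t$ satisfy
$$W_j^*B_kW_j=(v_j^*B_kv_j)\,\overline hh^t\quad\mbox{and}\quad\widehat W_j=v_j\otimes h.$$
They yield the required point, with $\tau\leq\|P\|\sum_j\|v_j\|^2\|h\|^2$. Let $c$ be the largest of the $2m$ numbers $\|P\|\sum_j\|v_j\|^2$.

\smallskip
{\it Step 3: The multipliers.}
For $Y=(Y_1,\ldots,Y_m)\in\cF^m$ set
$$\mu(Y):=\inf\{\tau\mid (Y,\tau)\in C\}.$$
Each element of $\cF$ is a finite sum of matrices $\pm\overline hh^t$, so this set is nonempty by Step 2. In particular there is a point $(-Y,\tau')\in C$, and by Step 1 the set is bounded below by $-\tau'$. Thus $\mu$ is real-valued, and it is sublinear because $C$ is a convex cone. Choose a linear functional $\ell\leq\mu$. Like every real-linear functional on $\cF^m$, it can be written as
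$$\ell(Y)=-\sum_i\sum_{a,b}(Y_i)_{ab}\,(S_i)_{ab}$$
with Hermitian $A\times A$ matrices $S_i$, not necessarily of finite support. At the points from Step 2 the inequality $\ell\leq\mu$ gives $\mp h^*S_ih\leq c\|h\|^2$ for all $h\in\cH_0$. Hence each $S_i$ is the matrix of an operator $S_i\in\BH_h$. At the generators of $C$ it gives, by \eqref{pair},
$$-\sum_i\langle(B_i\otimes S_i)\widehat W,\widehat W\rangle=\ell(W^*B_1W,\ldots,W^*B_mW)\leq\langle P\widehat W,\widehat W\rangle.$$
Since the vectors $\widehat W$ are dense, this is (i).
\end{proof}

\section{Arbitrary Coefficients}\label{arb}

In this section $B_1,\ldots,B_m\in\M_d(\C)_h$ are arbitrary, $\cS$ is their real span, and
$$K:=\cS+\{Y\in\M_d(\C)_h\mid Y\geqslant 0\}.$$
The labels (i) and (ii) keep their meaning from Theorem \ref{el}. It is left open in \cite[Remark 3.6]{dnt} whether the two conditions remain equivalent. The standard example of a weakly infeasible semidefinite program shows that in general they do not.

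\begin{ex}
Let $m=1$, $B_1=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$, and let $p$ be the constant $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. If $\sum_jW_j^*B_1W_j=0$, then the first row of each $W_j$ vanishes, so $P_{W_j}=0$ and (ii) holds. But $\left(\begin{smallmatrix}S&\id\\\id&0\end{smallmatrix}\right)$ is never positive semidefinite, so (i) fails.
\end{ex}

What remains true is the following. The induction is the facial reduction of Borwein and Wolkowicz \cite{bw}, which is also used in the proof of \cite[Theorem 3.5]{dnt}.

\begin{prop}\label{gen}
If $P$ fulfills {\rm(ii)}, then $P\geqslant\sum_kY_k\otimes R_k$ for finitely many $Y_k$ in the closure $\overline K$ and positive semidefinite $R_k\in\BH$.
\end{prop}

\begin{proof}
Call such a sum $\sum_kY_k\otimes R_k$ {\it admissible}. If $N$ is a real subspace contained in $\overline K$, then every element of $N\otimes_\R\BH_h$ is admissible, since self-adjoint operators are differences of positive ones. For indefinite $\cS$ the claim therefore follows from Theorem \ref{el}, with $N=\cS$. If $\cS$ contains a positive definite matrix, then $K=\M_d(\C)_h$ and $P$ itself is admissible.

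In the remaining case $\cS$ contains a singular matrix $B\geqslant 0$ with $B\neq0$, and we use induction on $d$. Let $V\in\M_{d,d'}(\C)$ be an isometry onto $\ker B$, so that $1\leq d'<d$, and put $Q=VV^*$. By Lemma \ref{ker} from the Appendix, the subspace $N=\{Y\in\M_d(\C)_h\mid V^*YV=0\}$ lies in $\overline K$. It contains $Y-QYQ$ for every Hermitian $Y$. Consequently $P-P_Q$ is admissible, and $QKQ\subseteq K+N\subseteq\overline K$.

Applying (ii) to matrices of the form $VW_j$ shows that $P_V$ fulfills (ii) for the coefficients $V^*B_iV$, whose associated cone is $V^*KV$. By induction, $P_V\geqslant\sum_kY_k\otimes R_k$ with $R_k\geqslant0$ and $Y_k$ in the closure of $V^*KV$. Then $VY_kV^*\in\overline{QKQ}\subseteq\overline K$, and
$$P=(P-P_Q)+(P_V)_{V^*}\geqslant(P-P_Q)+\sum_kVY_kV^*\otimes R_k,$$
where the right hand side is admissible.
\end{proof}

The next result is the projection theorem for strict inequalities, \cite[Theorem 3.5]{dnt}. There the condition is imposed for all $r\leq\max\{\dim\cH,d\}$. The proof shows that (a) implies the condition for every $r$, so that version is included.

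\begin{thm}\label{strict}
For arbitrary $B_1,\ldots,B_m\in\M_d(\C)_h$ these two conditions are equivalent:
\begin{itemize}
\item[(a)] $P+\sum_iB_i\otimes S_i>0$ for some $S_1,\ldots,S_m\in\BH_h$.
\item[(b)] For some $\varepsilon>0$ we have $\sum_jP_{V_j}\geqslant\varepsilon\cdot\id$ whenever $r\in\mathbb N$, $r\leq\dim\cH$, and $V_j\in\M_{d,r}(\C)$ satisfy $\sum_jV_j^*V_j=\id_r$ and $\sum_jV_j^*B_iV_j=0$ for $i=1,\ldots,m$.
\end{itemize}
\end{thm}

\begin{proof}
For (a)$\Rightarrow$(b) apply $X\mapsto\sum_jX_{V_j}$ to $P+\sum_iB_i\otimes S_i\geqslant\varepsilon\cdot\id$.

Assume (b), and let $W_j$ be as in (ii), not all zero. Write $W_j=V_jU$ as in Lemma \ref{norm} from the Appendix. Then
$$\sum_j(P-\varepsilon\cdot\id)_{W_j}=\Bigl(\sum_jP_{V_j}-\varepsilon\cdot\id\Bigr)_U\geqslant0.$$
So $P-\varepsilon\cdot\id$ fulfills (ii), and Proposition \ref{gen} gives $P-\varepsilon\cdot\id\geqslant\sum_kY_k\otimes R_k$. Let $\delta>0$. As $Y_k\in\overline K$, there are real numbers $\lambda_{ki}$ with $Y_k+\sum_i\lambda_{ki}B_i\geqslant-\delta\cdot\id_d$. For $S_i:=\sum_k\lambda_{ki}R_k$ we obtain
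\begin{equation}\label{last}
P+\sum_iB_i\otimes S_i\geqslant\Bigl(\varepsilon-\delta\sum_k\|R_k\|\Bigr)\cdot\id.
\end{equation}
For small $\delta$ this is (a).
\end{proof}

Finally, the exact assumption needed in Theorem \ref{el} can be checked on scalar matrices. Pataki \cite{pat} gives explicit criteria for it.

\begin{cor}
For fixed $B_1,\ldots,B_m$, conditions {\rm(i)} and {\rm(ii)} are equivalent for all $p$, $\cH$ and $T_1,\ldots,T_n$ if and only if the cone $K$ is closed.
\end{cor}

\begin{proof}
The implication (i)$\Rightarrow$(ii) always holds. If $K$ is closed and $P$ fulfills (ii), the matrices $Y_k$ from Proposition \ref{gen} lie in $K$. So we get \eqref{last} with $\varepsilon=\delta=0$, which is (i). Conversely, for $\cH=\C$ and constant $p$, condition (i) says $p\in K$, while (ii) defines a closed set of matrices $p$.
\end{proof}

\section{Appendix}

These two standard facts are used only in Section \ref{arb}. The first is a form of Finsler's lemma.

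\begin{lem}\label{ker}
Let $B,Y\in\M_d(\C)_h$ with $0\neq B\geqslant0$ and $x^*Yx=0$ for all $x\in\ker B$. Then for each $\delta>0$ there is $\lambda\in\R$ with $Y+\delta\cdot\id_d+\lambda B\geqslant0$.
\end{lem}

\begin{proof}
Let $\beta$ be the smallest positive eigenvalue of $B$, and let $\lambda\geq0$. For $x\in\ker B$ and $y\perp\ker B$, the quadratic form of $Y+\delta\cdot\id_d+\lambda B$ at $x+y$ is at least
$$\delta\|x\|^2-2\|Y\|\|x\|\|y\|+(\lambda\beta-\|Y\|)\|y\|^2.$$
This is nonnegative as soon as $\lambda\beta\geq\|Y\|+\|Y\|^2/\delta$.
\end{proof}

\begin{lem}\label{norm}
Let $W_j\in\M_{d,r}(\C)$ be finitely many matrices, not all zero. Then $W_j=V_jU$ for some $1\leq s\leq r$, $U\in\M_{s,r}(\C)$ and $V_j\in\M_{d,s}(\C)$, such that $\sum_jV_j^*V_j=\id_s$, and $\sum_jV_j^*BV_j=0$ for every $B$ with $\sum_jW_j^*BW_j=0$.
\end{lem}

\begin{proof}
Stack the $W_j$ into a block column $W$, of rank $s$ say. Let $V$ be an isometry from $\C^s$ onto the range of $W$, with blocks $V_j$, and put $U=V^*W$. Then $W=VU$ and $\sum_jV_j^*V_j=\id_s$. Since $U$ is surjective, $U^*\bigl(\sum_jV_j^*BV_j\bigr)U=0$ forces $\sum_jV_j^*BV_j=0$.
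\end{proof}

\end{document}
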